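# Coined quantum walks on the line: Entanglement that survives localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quenched coin disorder localizes a quantum walk on the line. Simulations by Yao and Wald indicated that it also drives the coin-walker negativity of the disorder-averaged state to zero. We prove that for weak disorder it does not. First we show that, for every disorder strength $0<W<1$, the averaged entanglement entropy and the negativity converge along even and along odd times. We then compute these limits as $W\to0$. The entropy returns to its Hadamard value. The negativity tends to a constant $\mathcal N_*$, for which we obtain an exact formula and the bounds $6\times10^{-4}<\mathcal N_*<0.05$, against $0.455$ without disorder. Arbitrarily weak disorder thus removes most of the entanglement of the ensemble, but coherent backscattering preserves a fixed amount forever.

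## I. Introduction

A coined quantum walk entangles a two-level coin with the position of a walker. Static errors in the coin localize the walker [2–4], and it is natural to ask how much of the entanglement remains.

Without disorder the long-time entanglement is known exactly [5]. Coins that are random in time drive it to its maximum [6]. For static disorder, the studies we know of are numerical [1,7,8]. The closest is that of Yao and Wald [1]. They observed a reduced entanglement entropy with even-odd oscillations, and they reported that the negativity of the disorder-averaged state tends to zero for $W>0$. They read this as a hint that the ensemble might become separable.

In this work we determine the long-time entanglement of their model at weak disorder. Our main result, Theorem 3, is

$$\lim_{W\to0}\ \lim_{t\to\infty}\mathcal N=\mathcal N_*>0,$$

where $t$ runs through either parity and $\mathcal N_*$ is given by Eq. (12). The localized ensemble therefore stays entangled. The residual negativity is small, which is compatible with the sharp drop seen in Ref. [1].

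Several of our tools adapt known ideas. The Brownian shape of localized eigenvectors was found for Schrödinger operators by Rifkind and Virág [9]; see also Ref. [10]. Building eigenvectors from a left and a right half goes back to Kunz and Souillard, and we follow the viewpoint of Ducatez [11]. We also use the phase expansion of Pastur and Figotin [12], Furstenberg's entropy argument [13], and Klopp's idea of comparing gradients of eigenvalues [14]. The averaged density profile at weak disorder is due to Berezinskii and Gogolin [15], and coherent backscattering in localized systems is discussed in Ref. [16]. The new step is to control the whole averaged density matrix in trace norm and to extract its entanglement.

Section II defines the model. Section III describes the localized eigenvectors, and Sec. IV establishes the long-time limit. Section V treats the entropy and the negativity, and Sec. VI lists what remains open. The longer proofs are in the appendices.

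## II. The Model

A state has amplitudes $\psi(x)=(a_x,b_x)$, $x\in\mathbb Z$. One step $U$ maps them to

$$a'_{x+1}=\sqrt{r_x}\,a_x+\sqrt{1-r_x}\,b_x,\qquad b'_{x-1}=\sqrt{1-r_x}\,a_x-\sqrt{r_x}\,b_x. \tag{1}$$

Here $r_x=(1+W\xi_x)/2$, with $\xi_x$ independent and uniform on $[-1,1]$. We take $0<W<1$. Let $|\pm\rangle=(1,\pm i)/\sqrt2$ be the eigenstates of the Pauli matrix $Y$, and let $\psi_t=U^t|0\rangle|+\rangle$. Up to a reflection of the line, this is the walk of Ref. [1].

There are two ways to average over the disorder. The first gives the mean entropy $S(t)=-\mathbb E\operatorname{tr}\rho_c\ln\rho_c$, where $\rho_c$ is the coin state of one realization. The second gives the mixed state $\bar\rho(t)=\mathbb E|\psi_t\rangle\langle\psi_t|$. We measure its entanglement by the negativity [17],

$$\mathcal N(A)=\tfrac12\left(\|A^\Gamma\|_1-\operatorname{tr}A\right),$$

where $\Gamma$ transposes the coin. The negativity vanishes on separable states and is invariant under local unitaries. Since $\|A^\Gamma\|_1\le2\|A\|_1$, it is Lipschitz in trace norm.

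For the Hadamard walk, $W=0$, the coin state tends to [5]

$$\rho_H=\tfrac12\left[1+(\sqrt2-1)Y\right].$$

This gives the entropy $S_H\approx0.605$ and the negativity $\mathcal N_H\approx0.455$.

## III. Localization

### A. Eigenvectors

Assign each amplitude to the bond it has just crossed. Site $x$ then acts on its two bonds as a rotation with diagonal entries $\sqrt{1-r_x}$. After sign changes, $-U^2$ restricted to even sites is the extended CMV matrix with Verblunsky coefficients $\sqrt{1-r_x}$ (cf. Ref. [18]).

Zhu [4, Theorem 1] proved the following for nonconstant i.i.d. coefficients in a compact subset of the unit disk. The spectrum is almost surely pure point on every compact arc that avoids a fixed set of at most three points. Hence $U$ has a complete set of eigenvectors.

Write the eigenvalues as $ie^{i\epsilon}$, and define $\ell_x>0$ by $\cosh\ell_x=r_x^{-1/2}$. We identify $\mathbb C$ with $\mathbb R^2$ and use the real-linear maps $R_\epsilon\chi=e^{i\epsilon}\chi$ and $L\chi=i\bar\chi$. Consider a sequence $\chi_x$ such that

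$$\chi^-_{x+1}=R_\epsilon\chi^+_x,\qquad \chi_x^\pm=e^{\pm\ell_xL/2}\chi_x. \tag{2}$$

We have $\sqrt{r_x}\,\chi_x^\mp=\chi_x^\pm\mp i\sqrt{1-r_x}\,\overline{\chi_x^\pm}$. Substitution in Eq. (1) then shows that $\phi(x)=(-i)^x(\overline{\chi^-_x},-i\chi^+_x)$ solves $U\phi=ie^{i\epsilon}\phi$. In the $Y$ basis,

$$\phi(x)=(-i)^x\sqrt{2\cosh\ell_x}\left[-ie^{-i\vartheta_x}\operatorname{Im}\chi_x\,|+\rangle+e^{i\vartheta_x}\operatorname{Re}\chi_x\,|-\rangle\right], \tag{3}$$

with $\tan\vartheta_x=\tanh(\ell_x/2)$.

These solutions span all solutions over $\mathbb C$, and the recursion (2) has determinant one. Each eigenvalue is therefore simple, with an eigenvector of the form (3). We write $\hat\phi=\phi/\|\phi\|$.

Multiplication by $(-1)^x$ maps $\epsilon$ to $\epsilon+\pi$, and complex conjugation maps $\epsilon$ to $\pi-\epsilon$. A prescribed $\epsilon$ is almost surely not an eigenvalue, because a translation-covariant projection of finite rank must vanish.

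### B. Weak disorder

Let $\bar\ell=\mathbb E\ell_x$, $\eta_x=\ell_x-\bar\ell$ and $\sigma^2=\mathbb E\eta_x^2\simeq W^2/6$. For $0<|\kappa|<\pi$, define $\epsilon(\kappa)\in(-\pi,\pi)$, with the sign of $\kappa$, and $n$ by

$$\cos\kappa=\cos\epsilon\,\cosh\bar\ell,\qquad n=\cot\epsilon\,\sinh\bar\ell .$$

Then $\sin\kappa=\sqrt{1-n^2}\sin\epsilon$. The function $n$ is odd and $\pi$-periodic in $\kappa$. We use the same letter for its limit as $W\to0$, which satisfies

$$n^2=\frac{\cos^2\kappa}{1+\sin^2\kappa}. \tag{4}$$

With $\Lambda=\operatorname{diag}(\sqrt{1-n},\sqrt{1+n})$, matrix multiplication gives $e^{\bar\ell L/2}R_\epsilon e^{\bar\ell L/2}=\Lambda R_\kappa\Lambda^{-1}$. The variable $z_x=\Lambda^{-1}e^{\eta_xL/2}\chi_x$ therefore obeys

$$z_x=T_xz_{x-1},\qquad T_x=e^{\eta_xK}R_\kappa,\qquad Kz=\frac{i(\bar z-nz)}{\sqrt{1-n^2}}. \tag{5}$$

Normalize $z_0=e^{i\delta}$ with $\delta\in[0,\pi)$. Put $\gamma=\sigma^2/[2(1-n^2)]$ and define the envelope

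$$F_W(s)=e^{-i\kappa x}z_x/z_0,\qquad x=\lfloor s/\gamma\rfloor .$$

Its limit will be

$$F(s)=\exp\left(B_s-|s|+i\sqrt{1+2n^2}\,B'_s\right), \tag{6}$$

where $B$ and $B'$ are independent two-sided standard Brownian motions.

Let $\mathbb Q_W$ be the probability measure obtained by drawing the disorder and then drawing an eigenvector with probability $|\langle\hat\phi|\psi_0\rangle|^2$.

**Proposition 1.** There are nonnegative measures $q_W^\kappa$, of uniformly bounded mass and carried by eigenvectors with $\epsilon=\epsilon(\kappa)$, with the following properties.

1. The measure $\mathbb Q_W-\int_{-\pi}^{\pi}\frac{d\kappa}{\pi}q_W^\kappa$ is nonnegative, and its mass tends to zero as $W\to0$.
2. If $\kappa/\pi$ is irrational, the distribution of $(\delta,F_W)$ under $q_W^\kappa$ converges weakly on $[0,\pi)\times L^2(\mathbb R)$ to
$$(1+n)\sin^2\delta\,\frac{d\delta}{\pi}\otimes\operatorname{Law}(F).$$

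The proof is in Appendix B. The factor $\sin^2\delta$ will be responsible for the surviving entanglement. It says that the initial state favors standing waves with an antinode at the origin.

## IV. Dephasing

A single localized realization oscillates forever. We now show that the ensemble converges, without any time average.

Let $\epsilon_1,\epsilon_2,\dots$ be a measurable enumeration of the eigenvalues in $(0,\pi/2)$. For $\tau\in\{0,1\}$, let $1_\tau$ project onto the sites of parity $\tau$. Define $\zeta_{\pm j}=2\langle\hat\phi|\psi_0\rangle1_\tau\hat\phi$, where $\hat\phi$ belongs to $\pm\epsilon_j$. These vectors are orthogonal. Pairing $\epsilon$ with $\epsilon+\pi$ gives, for $t\equiv\tau\pmod 2$,

$$i^{-t}\psi_t=\sum_{j\ge1}\left(e^{it\epsilon_j}\zeta_j+e^{-it\epsilon_j}\zeta_{-j}\right). \tag{7}$$

**Theorem 1.** Let $0<W<1$, and let $t\to\infty$ with parity $\tau$. Then $i^{-t}\psi_t$ converges in law to the series (7) with the $t\epsilon_j$ replaced by independent uniform phases, independent of the disorder. In trace norm,

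$$\bar\rho(t)\to\rho_\tau=2\,\mathbb Q_W\left[1_\tau|\hat\phi\rangle\langle\hat\phi|1_\tau\right]. \tag{8}$$

In particular, $S(t)$ and $\mathcal N(\bar\rho(t))$ have limits $S_\tau(W)$ and $\mathcal N_\tau(W)$.

The proof is in Appendix A.

## V. Quantum State Properties

We first translate Proposition 1 into a statement about $\hat\phi$. As $W\to0$, both $\ell_x$ and $\vartheta_x$ become constant, uniformly in $x$, and $\chi_x=\Lambda z_x+O(\sigma|z_x|)$. We remove the factor $(-i)^x$ and the constant phases in Eq. (3) by a local unitary that commutes with $Y$.

Fix $\kappa$ with $\kappa/\pi$ irrational, and couple $(\delta,F_W)$ to its limit so that the convergence is almost sure. Up to an error that vanishes in $\ell^2$,

$$\hat\phi(x)=\sqrt{\frac\gamma2}\left[e^{i\kappa x+i\delta}\frac{F(\gamma x)}{\|F\|}\,u+\text{c.c.}\right],\qquad u=-ic_+|+\rangle+c_-|-\rangle, \tag{9}$$

where $c_\pm=\sqrt{(1\pm n)/2}$. Here and below, a function evaluated at a rescaled lattice point means its average over the lattice cell. Complex conjugation refers to components in the basis $|\pm\rangle$. The two waves in Eq. (9) are asymptotically orthogonal on each sublattice by the Riemann–Lebesgue lemma, which fixes the normalization.

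### A. Entanglement Entropy

**Theorem 2.** As $W\to0$, the coin state of the limiting random vector in Theorem 1 converges in probability to $\rho_H$. Hence $S_\tau(W)\to S_H$ for both parities.

*Proof.* Fix the disorder and a Pauli matrix $O$, and expand its expectation in the random phases. The only nonconstant terms that share a phase factor are the pairs $(j,k)$ and $(-k,-j)$. By Bessel's inequality, the variance over the phases is at most

$$2\sum_{j,k}|\langle\zeta_j|O|\zeta_k\rangle|^2\le2\max_j\|\zeta_j\|^2 .$$

The disorder average of the right side is at most $4\,\mathbb Q_W[|\langle\hat\phi|\psi_0\rangle|^2]^{1/2}$. This tends to zero by Eq. (9).

It remains to treat the mean over the phases. By Eq. (9), the coin state of $\sqrt2\,1_\tau\hat\phi$ tends to $(uu^\dagger+\bar u\bar u^\dagger)/2=(1+nY)/2$. The phase-averaged coin state is thus

$$\tfrac12\Big(1+Y\int n\,d\mu\Big)+o(1)$$

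in mean. Here $\mu$ is the spectral measure of $\psi_0$, and $n$ is extended from the Hadamard bands to a continuous function of $\epsilon$.

Since $U$ converges in norm to the Hadamard step, $\int n\,d\mu$ converges to a constant, uniformly in the disorder. By Proposition 1 this constant is $\int\frac{d\kappa}{2\pi}n(1+n)=\sqrt2-1$. ∎

The long-time entropy is therefore continuous at $W=0$, and its even-odd oscillation vanishes with $W$.

### B. Entanglement Negativity

At any finite time $t\ge1$ the ensemble is entangled. Indeed, $b_t=a_{-t}=0$, while Eq. (1) gives $|\mathbb E\,a_t\bar b_{-t}|=\frac12(\mathbb E\sqrt{r_0})^{2t-2}$. So $\bar\rho^\Gamma$ has a $2\times2$ principal submatrix with zero diagonal, and

$$\mathcal N(\bar\rho(t))\ge\tfrac12\left(\mathbb E\sqrt{r_0}\right)^{2t-2}. \tag{10}$$

This contribution of the light cone dies out. The lasting contribution is governed by two functions of $s\ge0$,

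$$P(s)=\mathbb E\frac{|F(s)|^2}{\|F\|^2},\qquad Q(s)=\mathbb E\frac{F(s)F(-s)}{\|F\|^2}. \tag{11}$$

The first is the mean density profile. The second is the coherence between mirror points, and it is real. We put $p_\pm=P\pm Q/2$.

**Theorem 3.** For both parities, $\mathcal N_\tau(W)\to\mathcal N_*$ as $W\to0$, where

$$\boxed{\ \mathcal N_*=\frac12\int_{-\pi}^{\pi}\frac{d\kappa}{2\pi}\int_0^\infty ds\left[\sqrt{n^4p_-^2+n^2(1-n^2)p_+^2}-p_-\right]_+\ } \tag{12}$$

with $n$ given by Eq. (4). Moreover,

$$6\times10^{-4}<\mathcal N_*<0.05 .$$

Together with Eq. (10), this shows that $\inf_{t\ge1}\mathcal N(\bar\rho(t))>0$ for all sufficiently small $W>0$.

*Proof.* Insert Proposition 1 and Eq. (9) into Eq. (8), and use dominated convergence in $\kappa$. Up to a local unitary and an error that vanishes in trace norm,

$$\rho_\tau=\int_{-\pi}^\pi\frac{d\kappa}{\pi}\,\mathbb E|\Psi_\kappa\rangle\langle\Psi_\kappa|,\qquad \Psi_\kappa(x)=\sqrt2\,\sigma\left[e^{i\kappa x}g_\kappa(\sigma^2x)+\text{c.c.}\right], \tag{13}$$

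on the sites of parity $\tau$. Here

$$g_\kappa(y)=c_+\sin\delta\;e^{i\delta}\sqrt\lambda\,\frac{F(\lambda y)}{\|F\|}\,u,\qquad\lambda=\frac1{2(1-n^2)},$$

and $\delta$ is now uniform and independent of $F$.

Next, fold the line by grouping the sites $\pm x$. The origin carries vanishing weight and can be dropped. The walker acquires a two-valued label for right and left, and Eq. (13) holds for $x>0$ with $g_\kappa$ replaced by

$$G_\kappa(y)=\left(g_\kappa(y),\ \overline{g_\kappa(-y)}\right)\in\mathbb C^2\otimes\mathbb C^2 .$$

Appendix C shows that the negativity of such a state converges to

$$\int_{-\pi}^\pi\frac{d\kappa}{2\pi}\int_0^\infty dy\;\mathcal N\big(H(\kappa,y)\big),\qquad H=2\,\mathbb E\left[G_\kappa G_\kappa^\dagger+\bar G_{-\kappa}\bar G_{-\kappa}^\dagger\right]. \tag{14}$$

It remains to compute the two-qubit matrix $H$.

We have $\mathbb E\sin^2\delta=1/2$ and $\mathbb E[\sin^2\delta\,e^{2i\delta}]=-1/4$. With $s=\lambda y$, this gives

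$$2\,\mathbb E\,G_\kappa G_\kappa^\dagger=\lambda c_+^2\begin{pmatrix}P\,uu^\dagger&-\frac Q2u\bar u^\dagger\\-\frac Q2\bar uu^\dagger&P\,\bar u\bar u^\dagger\end{pmatrix}=\lambda c_+^2\sum_\pm p_\pm v_\pm v_\pm^\dagger .$$

In terms of the even and odd combinations $e,o$ of right and left,

$$v_+=-ic_+|e,+\rangle+c_-|o,-\rangle,\qquad v_-=-ic_+|o,+\rangle+c_-|e,-\rangle .$$

The term from $-\kappa$ follows by exchanging $c_+$ with $c_-$ and conjugating. Therefore $H/\lambda$ equals $p_+A$ on the pair $(|e,+\rangle,|o,-\rangle)$ and $p_-A$ on the pair $(|o,+\rangle,|e,-\rangle)$, where

$$A=\frac12\begin{pmatrix}1+n^2&-in\sqrt{1-n^2}\\ in\sqrt{1-n^2}&1-n^2\end{pmatrix}.$$

Partial transposition exchanges the off-diagonal entries of the two blocks, up to conjugation. Since $p_+\ge p_-$ (Appendix D), the first block stays nonnegative. The second has the eigenvalues

$$\tfrac12\left[p_-\pm\sqrt{n^4p_-^2+n^2(1-n^2)p_+^2}\right].$$

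Substituting in Eq. (14) proves Eq. (12). The bounds are derived in Appendix D. ∎

The formula identifies the mechanism. The integrand of Eq. (12) is positive exactly when

$$n^2p_+^2>(1+n^2)p_-^2 . \tag{15}$$

Without the coherence $Q$ this would never happen. At the origin, however, $Q=P$, so the parity sector of the initial state carries three times the weight of the other sector. This interference of a wave with its time-reversed partner is coherent backscattering, and it makes Eq. (15) hold for all $n^2>1/8$. It extends over a localization length and so involves a finite fraction of the probability, however small $W$ is.

The value $\mathcal N_*$ does not depend on the shape of the disorder distribution. The proof uses only that $\bar\ell$ tends to its Hadamard value and that $\eta_x/\sigma$ has a uniformly bounded density and support.

## VI. Conclusion and Outlook

We have shown that the disordered walk has a limiting ensemble along each time parity, and we have computed its entanglement at weak disorder. The entropy of single realizations is continuous at $W=0$. The negativity of the ensemble jumps from $0.455$ to the positive value (12).

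This confirms the strong suppression found in Ref. [1], but rules out a decay to zero at weak disorder. Since the negativity is convex, averaging over finitely many realizations can only increase its expected value.

Our argument gives no explicit range of $W$ in which the negativity stays positive, and we have not proved positivity for all $0<W<1$. Nor have we determined the sign of $S_\tau(W)-S_H$, or the size of the even-odd oscillation, at fixed $W$. It would also be interesting to study higher dimensions, where backscattering is present but the transfer matrices used here are not available.

## Appendix A: Proof of Theorem 1

**Varying one coin.** Put $D_x=\operatorname{Re}\chi_x^2$, a quantity invariant under $e^{tL}$. Let $U$ and $U'$ differ only in $\ell_y$. Their eigenpairs satisfy

$$(ie^{i\epsilon'}-ie^{i\epsilon})\langle\phi|\phi'\rangle=\langle\phi|U'-U|\phi'\rangle .$$

Also $\partial U/\partial\ell_y=i\sqrt{r_y}\,U\,(|y\rangle\langle y|\otimes Y)$. With Eq. (3), we obtain

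$$\Delta\epsilon=\left[-2D_y/\|\phi\|^2+o(1)\right]\Delta\ell_y \tag{A1}$$

whenever $\Delta\ell_y\to0$ and the eigenpairs converge.

Suppose an eigenpair depends measurably on $\ell_y$, or that $\ell_y$ and the eigenvector depend measurably on $\epsilon$. By Lusin's theorem, the parameter set is, up to a null set, a countable union of compact sets on which the dependence is continuous. On each of them, Eq. (A1) gives the derivative along the set.

Up to null sets, functions with such derivatives are Lipschitz on countably many pieces and obey the area formula [19, §§3.1.8, 3.2.5]. In particular, if the derivative is nonzero, preimages of null sets are null.

**Independence of gradients.** We claim that the sequences $D^{(j)}$ belonging to the $\epsilon_j$ are almost surely linearly independent.

Write $\chi_x^-=e^{i\pi/4}(g+ih)$ with $g,h$ real. Equation (2) gives $D_x=-2gh$ and

$$D_{x+1}=D_x\cos2\epsilon-\left(e^{2\ell_x}g^2-e^{-2\ell_x}h^2\right)\sin2\epsilon. \tag{A2}$$

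Take any $J$ solutions of Eq. (2) and any $m\in\mathbb R^J$. Then $\sum_jm_jD^{(j)}_{x+1}$ is a Laurent polynomial in $e^{2\ell_x}$ with constant term $\sum_jm_j\cos(2\epsilon_j)D_x^{(j)}$. For $x\ge1$, its coefficients depend on $\ell_1,\dots,\ell_{x-1}$ and on $4J$ real parameters. These are $m$, the $J$ quasienergies, and the $J$ vectors $\chi_1^-$.

Call $x$ *constrained* if this polynomial is nonzero but vanishes at the actual $\ell_x$. Given the parameters and the earlier coins, a constrained $\ell_x$ has at most two possible values. Consider the vectors $(e^{\ell_1},\dots,e^{\ell_k})$ for which some choice of parameters has more than $4J$ constrained sites. They form a semialgebraic set of dimension at most $4J+k-(4J+1)<k$, which has probability zero. So almost surely, every choice of parameters has only finitely many constrained sites.

Now suppose $\sum_jm_jD_x^{(j)}=0$ for all large $x$. The polynomials must vanish identically for large $x$, so the same relation holds with $m_j\cos2\epsilon_j$ in place of $m_j$. We may iterate this. The numbers $\cos2\epsilon_j$ are distinct, so the Vandermonde determinant gives $m_jD_x^{(j)}=0$ for all large $x$.

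By Eq. (A2), $D_x=D_{x+1}=0$ would force $g=h=0$. Hence $m=0$, which proves the claim.

**Random phases.** Let $m\in\mathbb Z^J$ be nonzero. Suppose $\sum_jm_j\epsilon_j$ lies in a given Lebesgue null set with positive probability. By the claim, there is a site $y$ for which this happens, with positive probability, together with $\sum_jm_jD_y^{(j)}/\|\phi_j\|^2\ne0$. Fixing the other coins then contradicts Eq. (A1). Thus $\sum_jm_j\epsilon_j$ has an absolutely continuous law.

By the Riemann–Lebesgue lemma,

$$\mathbb E\left[f\,e^{it\sum_jm_j\epsilon_j}\right]\to0$$

for every integrable function $f$ of the disorder, including functions with values in the trace class. Any finite set of phases $t\epsilon_j$ therefore becomes uniform and independent, jointly with the disorder.

The series (7) converges uniformly in $t$, so convergence in law follows. The same truncation gives $\bar\rho(t)\to\mathbb E\sum_{j\neq0}|\zeta_j\rangle\langle\zeta_j|$, which is Eq. (8). ∎

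## Appendix B: Proof of Proposition 1

Fix $\kappa$ with $\kappa/\pi$ irrational, and take $W$ small. Constants may depend on $\kappa$ but not on $W$. Directions lie in $\mathbb R/\pi\mathbb Z$, and densities refer to $d\delta/\pi$. A matrix $T$ of determinant one acts on directions with Jacobian

$$d(T\delta)/d\delta=|Te^{i\delta}|^{-2}. \tag{B1}$$

We write $\mathbb P$ for the product law of the coins.

**Step 1: A prescribed initial vector.** Let $\alpha$ be the argument of $R_\kappa z_{x-1}$, and put

$$k=\frac{Ke^{i\alpha}}{e^{i\alpha}}=\frac{\sin2\alpha+i(\cos2\alpha-n)}{\sqrt{1-n^2}} .$$

Since $K^2=1$,

$$\ln\frac{z_x}{z_{x-1}}=i\kappa+\eta_xk+\tfrac12\eta_x^2(1-k^2)+O(\sigma^3). \tag{B2}$$

The angle $\alpha$ advances by $\kappa+O(\sigma)$ per step. By telescoping, sums of $e^{2i\alpha}$ or $e^{4i\alpha}$ over $M$ steps are $O(1+\sigma M)$. On scales $M=O(\sigma^{-2})$, drifts and covariances may therefore be averaged over $\alpha$.

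Per step, the drift beyond $i\kappa$ is $\gamma$. The real and imaginary parts have variances $\gamma$ and $(1+2n^2)\gamma$, and they are uncorrelated. The same computation applies to the left of the origin.

By the martingale invariance principle, for any deterministic initial vectors, which may depend on $W$,

$$\ln F_W(s)\Rightarrow B_s+|s|+i\sqrt{1+2n^2}\,B'_s \tag{B3}$$

locally uniformly. Equation (B2) also gives $\mathbb E|z_x/z_0|^p\le e^{C_p\sigma^2|x|}$ for every real $p$, which provides uniform integrability.

**Step 2: Decaying solutions.** Let $m=\lfloor1/\gamma\rfloor$. Since $\mathbb Ee^{-B_1-1}=e^{-1/2}<2/3$, Step 1 yields

$$\sup_{|z|=1}\mathbb E|T_m\cdots T_1z|^{-1}\le2/3,$$

and likewise for the inverse product. The Lyapunov exponent is thus positive.

By Oseledets' theorem, there is almost surely a unique direction $\delta_+$ of $z_0$ whose solution decays to the right. It depends on the $\eta_x$ with $x>0$. Similarly, there is a direction $\delta_-$ for the left, which depends on the $\eta_x$ with $x\le0$. The laws of $\delta_-$ and $\delta_+$ are stationary under $T_x$ and $T_x^{-1}$, respectively.

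For the right-decaying solution, the direction of $z_{jm}$ is independent of $\eta_1,\dots,\eta_{jm}$. Given the later coins, the mean of $|z_{jm}/z_0|$ is therefore at most $(2/3)^j$. Within the next block, $|z_x/z_{jm}|\le\|T_x\cdots T_{jm+1}\|$, and this norm has bounded second moment. Summing over blocks gives

$$\mathbb E\Big(\gamma\sum_{x>Jm}|z_x/z_0|^2\Big)^{1/2}\le C\,(2/3)^J. \tag{B4}$$

The same bound holds on the left.

**Step 3: Equidistribution.** We show that $\delta_\pm$ have densities $u_\pm$, and that $u_\pm\to1$ in $L^1$.

The flow $e^{tK}$ moves directions with velocity

$$V(\alpha)=\frac{\cos2\alpha-n}{\sqrt{1-n^2}},$$

which has two zeros. The directions $\alpha$, $\alpha+\kappa$ and $\alpha+2\kappa$ are distinct. From any starting direction, one of the next three random flows therefore acts where $|V|\ge c$. After three steps the direction has a bounded density, so $u_\pm$ exist and are bounded for each $W$.

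Let $f=\sqrt{u_-}$. By Eq. (B1), the formula $(\mathcal U_Tf)(T\delta)=|Te^{i\delta}|f(\delta)$ defines a unitary representation. With $\delta$ drawn from $u_-$ independently of $T=T_1$, Jensen's inequality and stationarity give

$$\mathbb E\langle f,\mathcal U_Tf\rangle=\mathbb E\frac{f(T\delta)}{f(\delta)|Te^{i\delta}|}\ge e^{-\mathbb E\ln|Te^{i\delta}|}\ge1-C\sigma^2 .$$

Hence

$$\mathbb E\|\mathcal U_Tf-f\|^2\le C\sigma^2. \tag{B5}$$

The same argument with $T^{-1}$ proves Eq. (B5) for $f=\sqrt{u_+}$.

Put $f_1=\mathcal U_{R_\kappa}f$, and let $\eta,\eta'$ be independent copies of $\eta_1$. Equation (B5) implies

$$\mathbb E\|\mathcal U_{e^{(\eta-\eta')K}}f_1-f_1\|^2\le C\sigma^2 .$$

Because $\eta/\sigma$ has bounded density and support, $1-|\mathbb Ee^{ia\eta}|^2\ge c\min(1,\sigma^2a^2)$ for all real $a$. Apply the spectral theorem to the group $\mathcal U_{e^{tK}}$. It shows that $e^{tK}$ moves $f_1$ by $O(\sigma)$ whenever $t=O(\sigma)$. By Eq. (B5), both $R_\kappa$ and these matrices $e^{tK}$ then move $f$ by $O(\sigma)$.

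The three generators $K_j=R_\kappa^jKR_\kappa^{-j}$, $j=0,1,2$, span $\mathfrak{sl}_2(\mathbb R)$. Indeed, they are distinct points of a circle in a plane that misses the origin, since $n\neq0$. By the inverse function theorem, each rotation $R_t$ with $|t|\le\sigma$ is a product of three factors $e^{t_jK_j}$ with $t_j=O(\sigma)$. Iterating gives

$$\|\mathcal U_{R_t}f-f\|\le C(|t|+\sigma)\qquad\text{for all }t.$$

By the Kolmogorov–Riesz criterion, $f$ has $L^2$ limit points along every sequence $W\to0$. Each is nonnegative, has norm one, and is invariant under the irrational rotation $R_\kappa$. Hence $f\to1$ in $L^2$, and $u_\pm\to1$ in $L^1$.

**Step 4: Matching the two halves.** Here $\kappa$ varies over the values for which the Lyapunov exponent is positive and the densities $u_\pm$ exist. Almost every $\kappa$ is included once $W$ is small enough. For the other values we set $q_W^\kappa=0$.

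Fix all coins except $\eta_0$. For almost every such $\kappa$, there is at most one value $\eta_0=\eta^*(\kappa)$ for which $\delta_-=\delta_+=:\delta$. At this value, $\epsilon(\kappa)$ is an eigenvalue.

With $|z_0|=1$ we have $D_0=\sqrt{1-n^2}\,V(\delta)$, and $d\kappa/d\epsilon=\cosh\bar\ell/\sqrt{1-n^2}$. Equation (A1) thus gives

$$\left|\frac{d\eta^*}{d\kappa}\right|=\frac{\|\phi\|^2}{2\cosh\bar\ell\,|V(\delta)|}.$$

Let $\varpi$ be the Lebesgue density of $\eta_0$. For any function $\Phi\ge0$ of the disorder and the eigenvalue, the area formula yields

$$\int d\eta_0\,\varpi(\eta_0)\sum_\epsilon\frac{2\cosh\bar\ell}{\|\phi\|^2}\,\Phi\ \ge\ \int d\kappa\,\frac{\varpi(\eta^*)}{|V(\delta_+)|}\,\Phi. \tag{B6}$$

The factor $\varpi(\eta^*)/|V(\delta_+)|$ is the Lebesgue density of $\delta_-$ at the point $\delta_+$, given the coins with $x<0$. By Eq. (3),

$$|\langle\hat\phi|\psi_0\rangle|^2=w\,\frac{2\cosh\bar\ell}{\|\phi\|^2},\qquad w=\frac{\cosh\ell_0}{\cosh\bar\ell}(\operatorname{Im}\chi_0)^2 .$$

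The weight $w$ is bounded uniformly in $\kappa$, and it tends to $(1+n)\sin^2\delta$.

Let $\mathbb P_\pm^\delta$ be the law of the coins on one side, conditioned on $\delta_\pm=\delta$. Averaging Eq. (B6) over the remaining coins gives

$$\mathbb Q_W\ge\int\frac{d\kappa}\pi\,w\,\frac{d\delta}\pi\,u_-u_+\,\mathbb P_-^\delta\otimes\mathbb P_+^\delta .$$

We define $q_W^\kappa=w\,\nu_W$, where

$$\nu_W=\frac{d\delta}\pi\min(u_-,1)\min(u_+,1)\,\mathbb P_-^\delta\otimes\mathbb P_+^\delta .$$

By Step 3, the mass of $q_W^\kappa$ tends to $(1+n)/2$. Since $n$ is odd, dominated convergence shows that $\int\frac{d\kappa}\pi q_W^\kappa$ has mass tending to one. This exhausts $\mathbb Q_W$ and proves part 1.

**Step 5: The limiting envelope.** Fix $s_0>0$ and let $M=\lfloor s_0/\gamma\rfloor$. Propagate $z$ outward from $z_0=e^{i\delta}$. By Eq. (B1), on the coins $\eta_1,\dots,\eta_M$,

$$u_+(\delta)\,\mathbb P_+^\delta=u_+(\arg z_M)\,|z_M|^{-2}\,\mathbb P .$$

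Replacing either factor $u_+$ by one costs $\|u_+-1\|_1$ in total variation, after integration over $\delta$. The same holds on the left, and $\mathbb E|z_{\pm M}|^{-2}$ is bounded uniformly in $\delta$ and $W$. On this window, $\nu_W$ is therefore asymptotically equal in total variation to

$$\frac{d\delta}\pi\,|z_{-M}|^{-2}|z_M|^{-2}\,\mathbb P .$$

By Step 1, the weight converges, jointly with the path, to $e^{-2B_{-s_0}-2s_0}e^{-2B_{s_0}-2s_0}$. This Cameron–Martin density changes the drift $+|s|$ in Eq. (B3) to $-|s|$. Thus $F_W$ converges to $F$ on bounded intervals, independently of $\delta$.

Finally, the marginal of $\nu_W$ on each half-line is at most $\mathbb P$. Equation (B4) then upgrades the convergence to $L^2(\mathbb R)$. Multiplying by $w$ proves part 2. ∎

## Appendix C: Derivation of Eq. (14)

Both the negativity of the folded state (13) and the expression (14) are Lipschitz in $G$ on bounded sets of $L^2(d\kappa\,d\mathbb P\,dy)$, uniformly in $\sigma$. We may therefore assume that $G_\kappa$ is constant in $y$ on each of finitely many bounded intervals, and zero elsewhere.

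Apart from negligible boundary sites, the block of the state between two intervals is then a sum of kernels

$$\sigma^2\int d\kappa\,e^{i\kappa(x\mp x')}f(\kappa),\qquad f\in L^1 .$$

Each is an integral of operators of bounded rank and has trace norm at most $C\|f\|_{L^1}$. We may thus approximate the finitely many functions $f$ by trigonometric polynomials.

After this, the kernels with $x+x'$ have a bounded number of nonzero entries, each of size $O(\sigma^2)$. So do the blocks between different intervals. All of these are negligible.

On an interval $I$, what remains is a banded block Toeplitz matrix with $|I|/(2\sigma^2)+O(1)$ sites and entries

$$2\sigma^2\int\frac{d\kappa}{2\pi}e^{i\kappa(x-x')}H(\kappa).$$

Here $x-x'$ is even and $H$ is $\pi$-periodic. Changing a bounded number of entries makes the matrix circulant. A Fourier transform of the walker then makes it block diagonal. Its negativity is a Riemann sum for $|I|\int\frac{d\kappa}{2\pi}\mathcal N(H)$, which proves Eq. (14). ∎

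## Appendix D: Bounds on $\mathcal N_*$

Dufresne's identity [20] states that $\int_0^\infty e^{2(B_s-s)}ds$ has the law of $1/(2E)$, where $E$ is exponential with mean one. With two independent copies,

$$P(0)=\mathbb E\|F\|^{-2}=\mathbb E\frac{2E_1E_2}{E_1+E_2}=\frac23 .$$

The factor $|F(s)|^2$ is a Cameron–Martin density. It adds a positive drift on $[0,s]$ and hence increases $\|F\|$. Thus $P(s)\le2/3$.

Averaging over $B'$ gives

$$Q(s)=e^{-(2+2n^2)s}\,\mathbb E\left[e^{B_s+B_{-s}-s}\,\|F\|^{-2}\right].$$

The density in the bracket adds a unit outward drift on $[-s,s]$, which multiplies $\|F\|^2$ by at most $e^{2s}$. Combining this with the Cauchy–Schwarz inequality in Eq. (11), we find

$$\tfrac23e^{-(4+2n^2)s}\le Q(s)\le e^{-s}P(s).$$

In particular, $p_-\le p_+\le3p_-$.

**Lower bound.** For $\pi/8\le\kappa\le\pi/4$ and its symmetric images, which cover a quarter of the circle, we have $1/3\le n^2\le3/4$. The radicand in Eq. (12) is concave in $n^2$, so it suffices to bound it at these two endpoints. By Cauchy–Schwarz, its square root is at least $(p_-+4p_+)/9$ at $n^2=1/3$. At $n^2=3/4$ it is at least $3(p_-+p_+)/8$, which is larger because $p_+\le3p_-$.

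The bracket in Eq. (12) is therefore at least

$$\tfrac49\left(\tfrac32Q-P\right)\ge\tfrac8{27}\left(\tfrac32e^{-11s/2}-1\right).$$

Integrating the positive part gives

$$\mathcal N_*\ge\tfrac{2}{297}\left(\tfrac12-\ln\tfrac32\right)>6\times10^{-4}.$$

**Upper bound.** Divided by $P$, the integrand in Eq. (12) is a convex function of $\beta=Q/(2P)\le e^{-s}/2$. By Eq. (15), it vanishes for $\beta\le1/6$. At $\beta=1/2$ it equals

$$\tfrac12\left[\sqrt{n^2(9-8n^2)}-1\right]_+<0.3 .$$

It is therefore at most $0.9\,[\beta-1/6]_+$. Using $P\le2/3$, we conclude that

$$\mathcal N_*\le0.3\left(\tfrac13-\tfrac16\ln3\right)<0.05 .\qquad∎$$
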